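\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\ZZ{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cM{{\mathcal M}}
\def\cX{{\mathcal X}}
\def\cE{{\mathscr E}}
\def\cG{{\mathscr G}}
\def\cH{{\mathscr H}}
\def\cL{{\mathscr L}}
\def\cO{{\mathscr O}}
\def\cQ{{\mathscr Q}}
\def\cS{{\mathscr S}}
\def\cV{{\mathscr V}}
\def\cW{{\mathscr W}}
\def\Spec{\operatorname{Spec}}
\def\Pic{\operatorname{Pic}}
\def\ord{\operatorname{ord}}
\def\val{\operatorname{val}}
\def\rk{\operatorname{rk}}
\def\zer{\operatorname{zer}}
\def\inn{\operatorname{in}}
\def\out{\operatorname{out}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}

\numberwithin{equation}{section}

\begin{document}
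\title{The ramified Brill-Noether theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eisenbud and Harris proved that in characteristic $0$, linear series with
prescribed ramification at general points of a general curve move in the
expected dimension. In characteristic $p$ this holds for two points, but
inseparable series give counterexamples for three. We show that the failure
is confined to small genus: for series of dimension $r$ with ramification at
$m$ points, the theorem holds in every characteristic once $g\geq m(r+1)^4$,
whatever the degree and the ramification. Some bound linear in $m$ is
necessary, and for $r=2$ it cannot be replaced by a separability hypothesis.
We deduce that on general two-component curves with components of large
genus, Osserman's space of limit linear series has the expected dimension in
every characteristic.
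\end{abstract}
\maketitle

\section{Introduction}

One of the first applications of limit linear series was the extension of
the Brill-Noether theorem to series with prescribed ramification
\cite[Thm.~4.5]{eh86}. In \cite{os-crude}, Osserman bounded the dimension of
the crude locus in the proper moduli space of \cite{os-lls}, and obtained a
direct proof of this theorem, valid also for curves with two components.
Both proofs rest on the Pl\"ucker formula in genus $0$, and both require
characteristic $0$.

In characteristic $p$, the statement itself is false. The pencil spanned by
$1$ and $x^p$ is ramified at every point of the line, and already violates it
for three marked points. Osserman has shown that two parts of the theorem
survive: the case of at most two marked points \cite{os-free}, and the case
of separable pencils \cite{os-covers}. To our knowledge, nothing comparable
was available for three or more points and $r\geq2$, unless $p$ is large
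compared with the degree. The purpose of this paper is to show that the whole
theorem survives when the genus is large, with a bound which does not involve
the characteristic, the degree, or the ramification.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of any characteristic. Let
$r,m\geq1$, and suppose that
$$g\geq m(r+1)^4.$$
Fix any degree $d$ and ramification sequences $\alpha^1,\dots,\alpha^m$, and
let $(X,P_1,\dots,P_m)$ be a general $m$-pointed curve of genus $g$ over $k$.
Then the space of linear series on $X$ of degree $d$ and dimension $r$ with
ramification at least $\alpha^i$ at $P_i$ is either empty or pure of dimension
$$\rho=(r+1)(d-r)-rg-\sum_{i,j}\alpha^i_j.$$
In particular, it is empty if $\rho<0$. It is non-empty if and only if the
corresponding space in characteristic $0$ is non-empty.
\end{thm}

Inseparable series are included, and the ramification may be wild. The last
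assertion means that non-emptiness is decided by the same Schubert calculus
as in \cite{eh86}. We also find that inseparable series have large
codimension, and that the dimension statement of \cite[Thm.~1.1]{os-crude}
holds in all characteristics when both components have large genus.

The linear dependence on $m$ is optimal: the conclusion fails in every
positive characteristic whenever $g<(m-2)(r+1)/2$. We have not determined the
optimal dependence on $r$. One might instead hope to remove the genus
hypothesis by restricting to separable series, as \cite{os-covers} does for
pencils. We show that this already fails for $r=2$, in every genus.

The proof is not a dimension count for limit linear series, because those can
have excess dimension on the curves to which one would like to degenerate.
Instead we degenerate an obstruction. Excess dimension produces a tensor in
the kernel of both the Petri map and the Gaussian map of Arbarello and
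Cornalba \cite{ac}, and we attach to such a tensor an integer at each point,
its level. We then prove two estimates. Along a chain of generic elliptic
curves the level never rises, and it must fall at least once in every
$(r+1)(r+2)$ steps. On the other hand, on a generic curve of genus
$m\binom{r+1}{2}$ carrying all the marked points, the level is bounded
independently of $d$ and $p$. Attaching a long chain to such a curve gives a
contradiction.

The idea of following the order of a tensor through a degeneration is due to
Eisenbud and Harris \cite{eh83}, and its use on elliptic chains to Welters
\cite{we}. Our second estimate plays a Harder-Narasimhan filtration against
the Kodaira-Spencer map. This idea comes from the work of Biswas, Heu and
Hurtubise \cite{bhh} and of Landesman and Litt \cite{ll} on isomonodromy over
the complex numbers; here it is combined with Frobenius descent.

In \S\ref{s-review} we recall the spaces in question and produce the
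obstruction. Levels and their behavior under degeneration are the subject of
\S\ref{s-back}. The two estimates are proved in \S\ref{s-chain} and
\S\ref{s-generic}. In \S\ref{s-apps} we prove Theorem \ref{main}, and give
its consequences and the counterexamples.

\section{Review of ramified linear series}\label{s-review}

Throughout, $k$ is algebraically closed, $\Omega$ denotes an algebraically
closed extension of $k$, and $n=r+1$. A pointed curve over $\Omega$ is
{\bf generic over $k$} if it lies over the generic point of its moduli stack
over $k$. Several pointed curves are {\bf jointly generic} if together they
lie over the generic point of the product of their moduli stacks.

If $a_0<\dots<a_r$ are the orders of vanishing of a linear series at a point,
its ramification sequence there is $\alpha_j=a_j-j$. We write
$G^r_d(X,\alpha)$ for the space in Theorem \ref{main}, and
$a^i_j=\alpha^i_j+j$. For a family of smooth pointed curves over a regular
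base, these spaces form a proper scheme, every component of which has
dimension at least $\rho$ plus the dimension of the base; see
\cite[\S1]{os-free}. By semicontinuity, the dimension statement of the
theorem therefore amounts to an upper bound for a generic curve.

\begin{defn}
Let $X$ be a smooth projective curve over $\Omega$, and $S\subset X$ a finite
set. A {\bf null tensor} on $(X,S)$ consists of a line bundle $\cL$ and a
non-zero element
$$\tau=\sum_j v_j\otimes w_j\in
H^0(X\smallsetminus S,\cL)\otimes_\Omega
H^0(X\smallsetminus S,\omega_X\otimes\cL^{-1})$$
which vanishes to order at least $2$ along the diagonal. That is, in any
local trivialization of $\cL$,
\begin{equation}\label{null}
\sum_j w_jv_j=0,\qquad \sum_j w_j\,dv_j=0.
\end{equation}
The {\bf rank} of $\tau$ is the least number of terms needed to express it.
\end{defn}

The rank is always at least $2$. We are free to twist $\cL$ by any divisor
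supported on $S$.

\begin{prop}\label{obstruction}
Suppose that for a generic $(X,P_1,\dots,P_m)$ the space $G^r_d(X,\alpha)$
has a component of dimension greater than $\rho$. Then
$(X,\{P_1,\dots,P_m\})$ carries a null tensor $\tau$ of rank at most $n$
with the following property: for each $i$, there is an expression
$\tau=\sum v_j\otimes w_j$ in which every product $v_jw_j$ is regular at $P_i$.
\end{prop}

\begin{proof}
Let $\cB$ be an irreducible variety \'etale over $\cM_{g,m}$; we may take
$\Omega=\overline{k(\cB)}$. Let $D$ be a large multiple of $\sum P_i$.
Let $Y$ be the smooth variety parametrizing a point of $\cB$, a line bundle
$\cL$ of degree $d$ on the corresponding curve, complete flags
$k^n=F^i_0\supset\dots\supset F^i_r$ for $i=1,\dots,m$, and an injective
linear map $v:k^n\to H^0(\cL(D))$. Let $\cS\subset\cL^{\oplus n}$ be the sheaf
of maps $k^n\to\cL$ which send $F^i_j$ into $\cL(-a^i_jP_i)$ for all $i,j$.
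The image of $v$ in $H^0(\cL(D)^{\oplus n}/\cS)$ defines a section of a vector
bundle on $Y$. Its zero locus has expected dimension
$$\dim\cB+g+m\binom n2+n(d+1-g)-\sum_{i,j}a^i_j=\dim\cB+\rho+n^2,$$
and surjects onto the relative $G^r_d$ space with fibers of dimension at
least $n^2$. Hence the derivative of the section fails to be surjective at
some $\Omega$-point of the zero locus over the generic point of $\cB$.

Choose a non-zero functional killing the image of the derivative. Varying $v$
alone shows that it kills the image of $H^0(\cL(D)^{\oplus n})$. By Serre
duality, it is the sum over the $P_i$ of the residue pairings with some
non-zero $w\in H^0(\cS^\vee\otimes\omega_X)$. Put $\tau=\sum v_j\otimes w_j$,
where $v_j,w_j$ are the coordinates of $v,w$ in dual bases. This is
independent of the basis, and is non-zero because $v$ is injective. In a basis
adapted to $F^i$ we have $\ord_{P_i}v_j\geq a^i_j$ and
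$\ord_{P_i}w_j\geq-a^i_j$, so the products are regular.

Now let $x$ be an unmarked point with local parameter $z$, trivialize $\cL$
near $x$, and let $\beta$ be either of the operators $z^{-1}$ and
$z^{-1}d/dz$. Regluing $(X,\cL)$ around $x$ by $1+\epsilon\beta$ gives a
first-order deformation. Since $H^1(\cL(D))=0$, we can extend $v$ to it as
$v+\epsilon\dot v$, where $\dot v$ is a section of $\cL(D)^{\oplus n}$ away
from $x$, and $\dot v+\beta v$ is regular at $x$. Keeping the flags fixed, we
obtain a tangent vector to $Y$. The residue theorem then gives
$$0=\sum_i\operatorname{Res}_{P_i}\sum_jw_j\dot v_j
=\operatorname{Res}_x\sum_jw_j\,\beta v_j.$$
The two choices of $\beta$ give \eqref{null} at $x$, and $x$ was arbitrary.
\end{proof}

\section{Notation and background lemmas}\label{s-back}

\begin{notn}
Let $\tau$ be a null tensor and $P\in X$. Choose a local parameter $z$ and a
trivialization of $\cL$ at $P$, put $x=z\otimes1$ and $y=1\otimes z$, and
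expand
$$\tau=\sum_{a,b}c_{a,b}\,x^ay^b\,\frac{dy}{y}.$$
The {\bf level} of $\tau$ at $P$ is
$\lambda_P(\tau)=\min\{a+b:c_{a,b}\neq0\}$, and the {\bf leading form} is the
sequence $(c_{a,\lambda_P(\tau)-a})_{a\in\ZZ}$, taken up to a scalar.
\end{notn}

Neither depends on the choices. Twisting $\cL$ by a multiple of $P$ preserves
the level and shifts the indices of the leading form.

\begin{lem}\label{adapted}
If $\tau=\sum v_j\otimes w_j$ and the $v_j$ have distinct orders at $P$, then
$$\lambda_P(\tau)=1+\min_j\ord_P(v_jw_j),$$
and the non-zero entries of the leading form correspond to the indices $j$
attaining the minimum. Given two points, $\tau$ has an expression with
$\rk\tau$ terms in which the $v_j$ have distinct orders at each of them.
Finally, if $P\notin S$, then $\lambda_P(\tau)\geq3$.
\end{lem}

\begin{proof}
The lowest homogeneous part of $v_j\otimes w_j$ is a single monomial. These
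monomials involve distinct powers of $x$, so they cannot cancel. The second
assertion holds because any two flags in the span of the $v_j$ have a common
adapted basis. If $P\notin S$, then $\tau\in(x-y)^2\,\Omega[[x,y]]\,dy$.
\end{proof}

In this language, the tensor of Proposition \ref{obstruction} has level at
least $1$ at every $P_i$.

\begin{sit}\label{family}
Let $R$ be a complete discrete valuation ring with uniformizer $\pi$ and
algebraically closed residue field. Let $\cX\to\Spec R$ be a stable pointed
curve with smooth generic fiber and special fiber of compact type. Let $\cL$
be a line bundle on $\cX$, and $\tau$ a null tensor for $\cL$ on the generic
fiber, defined over the fraction field, with $S$ the set of marked points.
\end{sit}

\begin{lem}\label{aspects}
In Situation \ref{family}, each component $Y$ of the special fiber carries a
null tensor $\tau_Y$ of rank at most $\rk\tau$, regular away from the nodes
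and marked points, with the following properties.
\begin{enumerate}
\item[(i)] At a marked point $P\in Y$, we have
$\lambda_P(\tau_Y)\geq\lambda_P(\tau)$.
\item[(ii)] If $Y$ and $Y'$ meet at $Q$, then
$\lambda_Q(\tau_Y)\geq-\lambda_Q(\tau_{Y'})$. In case of equality, the two
leading forms agree after replacing the index $a$ by $-a$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\tau\in V\otimes W$ with $V,W$ of dimension $\rk\tau$. The sections
regular at the generic point of $Y$ form lattices $V_Y\subset V$ and
$W_Y\subset W$, whose reductions inject into the sections on $Y$ regular away
from the nodes and marked points. Scale $\tau$ to be a primitive element of
$V_Y\otimes W_Y$, and let $\tau_Y$ be its reduction. It is non-zero and
satisfies \eqref{null}. Expanding along the marked section gives (i).

The completed local ring at $Q$ is $R[[z,z']]/(zz'-\pi^e)$, where $z$ is a
parameter on $Y$ and $z'$ on $Y'$. Expand
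$\tau=\sum c_{a,b}x^ay^b\,dy/y$ in the coordinate $z$, with coefficients in
the fraction field. Then $\tau_Y$ is given by the terms minimizing
$\val c_{a,b}$. Substituting $z=\pi^e/z'$, we see that $\tau_{Y'}$ is given by
the terms minimizing $\val c_{a,b}+e(a+b)$, with their exponents negated.
Choose a term $(a,b)$ of the first kind with $a+b=\lambda_Q(\tau_Y)$, and a
term $(a',b')$ of the second kind with $a'+b'=-\lambda_Q(\tau_{Y'})$. Then
$$0\leq\val c_{a',b'}-\val c_{a,b}\leq e\big((a+b)-(a'+b')\big).$$
This gives the inequality. In case of equality the two valuations agree, so
both leading forms are the reduction of the same homogeneous part of $\tau$.
\end{proof}

\section{Levels along elliptic chains}\label{s-chain}

In this section $(E,A,B)$ is a two-pointed curve of genus $1$ with $A-B$
non-torsion, and $\tau$ is a null tensor on $(E,\{A,B\})$. We twist so that
$\deg\cL=0$. For a section $v$ of a line bundle of degree $0$, regular away
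from $A$ and $B$, the number of its zeros away from these points is
$$\zer(v)=-\ord_Av-\ord_Bv.$$
A function with $\zer(v)=0$ is constant. We will use an expression
$\tau=\sum v_j\otimes w_j$ adapted to $A$ and $B$ as in Lemma \ref{adapted},
for which
\begin{equation}\label{zeros}
\zer(v_j)+\zer(w_j)\leq2-\lambda_A(\tau)-\lambda_B(\tau)\quad\text{for all }j.
\end{equation}

\begin{lem}\label{monotone}
We have $\lambda_B(\tau)\leq-\lambda_A(\tau)$.
\end{lem}

\begin{proof}
Otherwise, by \eqref{zeros} each term has a factor without zeros. We may
then assume that $\cL$ is trivial, and we trivialize $\omega_E$. Each term has
a constant factor, and at most one $v_j$ is constant. Hence
$\tau=1\otimes f+h\otimes1$, where $f=0$ or $\zer(f)\leq1$. Equations
\eqref{null} give $h=-f$ and $df=0$. Since $\tau\neq0$, the function $f$ is
non-constant. It therefore has a simple zero, which contradicts $df=0$.
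\end{proof}

\begin{notn}
Fix an integer $M\geq2$. We call $\tau$ {\bf steady} if
$-\lambda_A(\tau)=\lambda_B(\tau)=M$. In this case we index its leading forms
as follows: $\inn(\tau)_a$ is the coefficient of $x^{-a}y^{a-M}$ at $A$, and
$\out(\tau)_a$ is the coefficient of $x^{a-1}y^{M+1-a}$ at $B$.

A {\bf form} is a non-zero finitely supported sequence $c=(c_a)_{a\in\ZZ}$,
up to a scalar. Its {\bf terms} are the indices with $c_a\neq0$, and its
{\bf width} is the difference between its largest and smallest terms. Its
{\bf window} is the closed interval of length $M-1$ centered halfway between
these two terms. A {\bf specialization} of $c$ is a $k$-point of the Zariski
closure of $c$ in projective space over $k$.
\end{notn}

\begin{lem}\label{finite}
For each $N$, the pairs $(\cL,[\tau])$ with $\tau$ steady, and with poles of
order at most $N$ in each variable, form a projective variety. On it, $\inn$
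and $\out$ are morphisms to projective space, and $\inn$ has finite fibers.
\end{lem}

\begin{proof}
By Lemma \ref{monotone}, steadiness is equivalent to the closed conditions
$\lambda_A\geq-M$ and $\lambda_B\geq M$. Thus the pairs form a closed subset
of a projective bundle over $\Pic^0(E)$, on which neither set of coefficients
vanishes identically at any point. For fixed $\cL$ the conditions on $\tau$
are linear, so $\inn$ is injective. An infinite fiber, say over $c$, would
therefore surject onto $\Pic^0(E)$.

Let $a$ be a term of $c$, and take $\cL=\cO((a-1)(B-A))$, with its canonical
rational section $s$. If $\inn(\tau)=c$, then some $j$ has $\ord_Av_j=-a$ and
$\ord_Aw_j=a-M-1$. The function $v_j/s$ has a simple pole at $A$, hence also a
pole at $B$, so $\zer(v_j)\geq2$. By \eqref{zeros} we have $\zer(w_j)=0$, so
$sw_j$ is an invariant differential and $\ord_Aw_j=a-1$. This contradicts
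$M\neq0$.
\end{proof}

In particular, a steady $(\cL,[\tau])$ is defined over any algebraically
closed field over which $(E,A,B)$ and $\inn(\tau)$ are defined. The main
computation of this section describes what happens when the incoming form
does not depend on the curve.

\begin{lem}\label{tate}
Suppose that $(E,A,B)$ is generic over $k$, that $\tau$ is steady, and that
$c=\inn(\tau)$ is defined over $k$. Then one of the following holds.
\begin{enumerate}
\item[(I)] The form $c$ has no term at either end of its window, and some
specialization of $\out(\tau)$ has terms at both ends of its own window.
\item[(II)] The form $c$ has at least four terms, not all in its window, and
some specialization of $\out(\tau)$ has fewer terms than $c$. If moreover $c$
has terms at both ends of its window, then some specialization of
$\out(\tau)$ has width exactly $M-1$.
\end{enumerate}
\end{lem}

\begin{proof}
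We first write $\tau$ in terms of theta functions. Let $K$ be an algebraic
closure of $k(t)((q))$, with its $q$-adic absolute value. The Tate curve
$K^*/q^{\ZZ}$ with the points $1$ and $t$ is generic over $k$, since it is
smooth and degenerates to the generic irreducible nodal two-pointed curve. By
Lemma \ref{finite}, we may assume that this is $(E,A,B)$ and that $\tau$ is
defined over $K$. The function
$$\theta(u)=\sum_{i\in\ZZ}(-1)^iq^{i(i-1)/2}u^i$$
has simple zeros exactly at $q^{\ZZ}$, and $\theta(qu)=-u^{-1}\theta(u)$; see
\cite{ro}. The rational sections of $\cL$ are the meromorphic functions with
$f(qu)=\zeta^{-1}f(u)$, for some $\zeta$ which we may take with
$|q|^{1/2}\leq|\zeta|\leq|q|^{-1/2}$. For $a\in\ZZ$, put
$\xi_a=\zeta t^{a-1}$ and $\eta_a=t^{M-1}/\xi_a$, and define sections of $\cL$
and $\omega_E\otimes\cL^{-1}$ by
$$V_a=\frac{\theta(u/t)^{a-1}\,\theta(\xi_au)}{\theta(u)^a},\qquad
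W_a=\frac{\theta(u/t)^{M-a}\,\theta(\eta_au)}{\theta(u)^{M+1-a}}\,
\frac{du}{u}.$$

We claim that $\tau=\sum_a\gamma_aV_a\otimes W_a$ for some $\gamma_a\in K$.
A term $v\otimes w$ of an adapted expression has $\ord_A(vw)\geq-M-1$ and
$\ord_B(vw)\geq M-1$. If $\zer(v)=\zer(w)=1$, both are equalities, and the
term is a multiple of some $V_a\otimes W_a$. If $\zer(v)=0$, say
$\ord_Av=-a$, then $v$ is proportional to both $V_a$ and $V_{a+1}$, and $w$
lies in a two-dimensional space containing $W_a$ and $W_{a+1}$. These two
sections are independent because $M(A-B)$ is not principal. The case
$\zer(w)=0$ is symmetric, which proves the claim. Expanding at $A$ and $B$
gives, up to scalars,
\begin{equation}\label{in-out}
\inn(\tau)_a=\gamma_a\theta(\xi_a)\theta(\eta_a),\qquad
\out(\tau)_a=\gamma_a\theta(t\xi_a)\theta(t\eta_a).
\end{equation}

We next translate \eqref{null}. Put $\chi=\theta(u/t)/\theta(u)$ and
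$s_a=\theta(\xi_au)\theta(\eta_au)$. The two equations become
$$\sum_a\gamma_as_a=0,\qquad
\frac{d\chi}{\chi}\sum_aa\gamma_as_a
+\sum_a\gamma_a\theta(\eta_au)\,d\big(\theta(\xi_au)\big)=0.$$
Since $d\chi/\chi$ has poles at $A$ and $B$, the sum $\sum a\gamma_as_a$
vanishes at both points. If it were non-zero, it would have exactly two zeros
on $E$, with product $t^{1-M}\neq t$ in $K^*/q^{\ZZ}$. So it is zero, and
hence so is the last sum. Write
$\langle f\rangle=\sum_a\gamma_af(\xi_a,\eta_a)$. Taking coefficients of
$u^0$ and $u^1$, we obtain for $e=0,1$ the equations
\begin{equation}\label{moments}
\sum_{i\in\ZZ}i^eq^{i^2}\langle\xi^i\eta^{-i}\rangle=0,\qquad
\sum_{i\in\ZZ}i^eq^{i(i-1)}\langle\xi^i\eta^{1-i}\rangle=0.
\end{equation}

Normalize so that $\max|\gamma_a|=1$, and suppose that $|\zeta|>1$. In the
first sum of \eqref{moments}, all terms with $i\neq0,1$ have absolute value
less than $1$. Subtracting the case $e=1$ from the case $e=0$ gives
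$|\langle1\rangle|<1$. On the other hand, $-\theta(\xi_a)/\xi_a$ and
$\theta(\eta_a)$ reduce to $1$, so by \eqref{in-out} the reduction of
$(\gamma_a)$ is proportional to $(c_at^{-a})$. Thus $\sum c_at^{-a}=0$, which
is impossible because $c$ is defined over $k$. The case $|\zeta|<1$ is
symmetric, so $|\zeta|=1$.

We now reduce to the residue field $F=\overline{k(t)}$, keeping the same
names for $\gamma_a,\xi_a,\eta_a$. For units $u$, the reduction of $\theta(u)$
is $1-u$. Equations \eqref{moments} give
\begin{equation}\label{four}
\langle1\rangle=\langle\xi\rangle=\langle\eta\rangle
=\langle\xi^2-\eta^2\rangle=0,
\end{equation}
where the last comes from dividing the first sum, with $e=1$, by $q$. The
$\xi_a$ are distinct, so by Vandermonde the first three equations force at
least four $\gamma_a$ to be non-zero. Each of the factors
$(1-\xi_a)(1-\eta_a)$ and $(1-t\xi_a)(1-t\eta_a)$ vanishes for at most two
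$a$. So both sequences in \eqref{in-out} have non-zero reduction, and after
rescaling $\gamma$ we may write these reductions as
$$c_a=\gamma_a(1-\xi_a)(1-\eta_a)\in k,\qquad
c'_a=\gamma_a(1-t\xi_a)(1-t\eta_a).$$
Every specialization of $c'$ is a specialization of $\out(\tau)$. Because
$\xi_a\eta_a=t^{M-1}$, equations \eqref{four} also give
\begin{equation}\label{center}
\sum_ac_a(\xi_a-\eta_a)
=(1+t^{M-1})\langle\xi-\eta\rangle-\langle\xi^2-\eta^2\rangle=0.
\end{equation}

Extend the $t$-adic valuation to a valuation $\nu$ on $F$. We label each
index $a$ by $h=\nu(\xi_a)$, which differs from $a$ by a constant; then
$\nu(\eta_a)=M-1-h$. Comparing the valuations of $\sum c_a\xi_a$ and
$\sum c_a\eta_a$ in \eqref{center} shows that the labels of the extreme terms
of $c$ add up to $M-1$. Thus the window of $c$ is $0\leq h\leq M-1$. Below,
symmetry refers to the reflection $h\mapsto M-1-h$.

Suppose first that $\gamma_a\neq0=c_a$ for some $a$. Then $\xi_a=1$ or
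$\eta_a=1$ for this $a$, so that $\xi=t^h$ and $\eta=t^{M-1-h}$ for all
indices. Hence $c$ vanishes at both ends of its window, and by \eqref{center}
it is symmetric. So $\gamma$ is symmetric away from the two ends, and
$\langle\xi-\eta\rangle=0$ shows that its values at the two ends agree. They
are non-zero by assumption. Therefore $c'$ is symmetric, with terms at $h=0$
and $h=M-1$. A general specialization of $c'$ has the same terms, and we are
in case (I).

Suppose from now on that $\gamma$ and $c$ have the same terms. Let
$\delta(h)$ be the distance from $h$ to the window. We claim that
$\nu(\gamma_a)=\delta(h)$ for every term. This is clear except at the two
ends, where we know that $\nu(\gamma_a)\leq0$. If the valuation were negative
at one end, then $\langle1\rangle=0$ would force the same valuation at the
other. The term $h=0$ would then have strictly smallest valuation in
$\langle\xi\rangle$, a contradiction.

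Thus $\nu(\gamma_a\xi_a)=\delta(h)+h$, which is zero for $h\leq0$ and
strictly increasing for $h\geq0$. Since $\langle\xi\rangle=0$, at least two
terms have $h\leq0$. Similarly, at least two have $h\geq M-1$. So $c$ has at
least four terms, and one of them has $\delta(h)\geq1$. For each term, put
\begin{equation}\label{phi}
\varphi_a=\frac{c'_a}{c_a}=t+\frac{(1-t)(1-t^M)}{(1-\xi_a)(1-\eta_a)}.
\end{equation}
The last fraction has valuation $\delta(h)$. Hence, if $c$ has any terms in
its window, these are exactly the terms of the reduction of $c'$ at $\nu$.
This proves the last assertion of (II).

It remains to find a specialization with fewer terms. If there were none, the
closure of $c'$ would be a complete subvariety of a torus, hence a point. The
$\varphi_a$ would then be non-zero, with ratios in $k$. In particular they
would have equal valuations, so by \eqref{phi} every term would have
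$\delta(h)\geq1$. For terms with $\delta(h)>1$, the element $\varphi_a/t$
reduces to $1$, so these $\varphi_a$ are all equal. But $\varphi_a$ determines
$\xi_a+\eta_a$, and hence the set $\{\xi_a,\eta_a\}$. So there are at most
two such terms, and if there are two, they satisfy $\xi_a=\eta_b$. Thus $c$
has exactly four terms, namely $a$, $b$, and those with $h=-1$ and $h=M$.

Write $\xi=\varepsilon t^h$, where $\varepsilon$ is independent of the index.
The relation $\xi_a=\eta_b$ gives $\varepsilon^2=1$. If $\varepsilon=1$, then
$\varphi$ vanishes at $h=-1$, which is excluded. So $\varepsilon=-1$ and the
characteristic is not $2$. By \eqref{center}, $c$ is symmetric, and hence so
is $\gamma$. Since $\xi+\eta$ takes different values on the two symmetric
pairs, the equations $\langle1\rangle=\langle\xi+\eta\rangle=0$ force
$\gamma=0$. This contradiction shows that we are in case (II).
\end{proof}

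\begin{defn}
A {\bf steady chain} of length $\ell$ over $k$ consists of jointly generic
curves $(E_i,A_i,B_i)$ for $i=1,\dots,\ell$, together with steady null tensors
$\tau_i$ on them, such that $\out(\tau_i)=\inn(\tau_{i+1})$ for $i<\ell$.
\end{defn}

\begin{thm}\label{chain}
There is no steady chain of length $n(n+1)$ in which every $\tau_i$ has rank
at most $n$.
\end{thm}

\begin{proof}
We first consider chains whose initial form $\inn(\tau_1)$ is defined over
$k$. Suppose that such a chain has length $\ell\geq2$. We claim that every
specialization of $\out(\tau_1)$ is the initial form of a chain of length
$\ell-1$. Let $k_1$ be the algebraic closure of the field of moduli of the
first curve, and $k_2$ that of the remaining curves. By Lemma \ref{finite},
the initial forms of chains on $E_2,\dots,E_\ell$ with a given bound on the
poles form a closed set defined over $k_2$. For a suitable bound this set
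contains $\out(\tau_1)$, which is defined over $k_1$. Since $k_1$ and $k_2$
are algebraically independent over $k$, it contains the whole closure of
$\out(\tau_1)$ over $k$. This proves the claim.

We now apply Lemma \ref{tate} repeatedly. A form of width $M-1$ fits neither
case, so it begins no chain. A form with terms at both ends of its window
must be in case (II), so it begins only chains of length at most $1$. A chain
whose first step is in case (I) therefore has length at most $2$. Case (II)
requires at least four terms and lowers their number. By induction, a form
over $k$ with at most $n$ terms begins only chains of length at most
$\max(2,n-1)\leq n$.

Finally, suppose given a chain as in the statement, and divide it into $n$
blocks of length $n+1$. By Lemma \ref{adapted}, all its forms have at most
$n$ terms. Let $K_j$ be the algebraic closure of the field generated over $k$
by $\inn(\tau_1)$ and the moduli of the first $j$ blocks. Then $K_0$ has
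transcendence degree at most $n-1$ over $k$, and $K_n$ has transcendence
degree at least $2n(n+1)$. Each of the $n$ extensions $K_{j+1}/K_j$ has
transcendence degree at most $2(n+1)$, so equality holds for some $j$. The
curves of block $j+1$ are then jointly generic over $K_j$, and by Lemma
\ref{finite} the initial form of this block is defined over $K_j$. This
contradicts the previous paragraph, applied with $K_j$ in place of $k$.
\end{proof}

\section{Levels on the generic curve}\label{s-generic}

On a rational curve in characteristic $p$, levels cannot be bounded in terms
of the rank and the number of marked points. We now show that they can on a
generic curve of moderately large genus.

\begin{sit}\label{generic}
Let $n,s\geq2$, and let $(X,P_1,\dots,P_s)$ be a pointed curve over $\Omega$,
generic over $k$, of genus $g\geq(s-1)\binom n2$.
\end{sit}

A {\bf modification} of $\cO_X^{\oplus n}$ is a vector bundle
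$\cV\subset\Omega(X)^n$ which agrees with $\cO_X^{\oplus n}$ away from the
$P_i$, and which at each $P_i$ has a basis $z^{a_1}e_1,\dots,z^{a_n}e_n$.
Here $z$ is a local parameter, $a_1\leq\dots\leq a_n$ are integers, and
$e_1,\dots,e_n$ is a basis of $\Omega^n$, all depending on $i$. The bundle
depends on this basis only through the flag it defines. A subbundle of $\cV$
is {\bf constant} if it is generically spanned by a subspace of $\Omega^n$.

We use three standard facts. Harder-Narasimhan filtrations commute with
extension of the base field \cite[Thm.~1.3.7]{hl}. In characteristic $p$, some
Frobenius pullback of any bundle has a Harder-Narasimhan filtration with
strongly semistable quotients \cite[Thm.~2.7]{la}. Finally, a tensor product
of strongly semistable bundles is semistable \cite{rr}; in characteristic $0$
the word ``strongly'' may be omitted.

\begin{thm}\label{constant}
In Situation \ref{generic}, every step of the Harder-Narasimhan filtration of
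a modification $\cV$ of $\cO_X^{\oplus n}$ is constant.
\end{thm}

\begin{proof}
In characteristic $p$, let $F$ denote absolute Frobenius. Then $F^*\cV$ is
again a modification. If its Harder-Narasimhan filtration is constant, it is
the pullback of a constant filtration of $\cV$, which must be the
Harder-Narasimhan filtration. We may therefore assume that the quotients are
strongly semistable. Let $\cW$ be a non-zero proper step. By the tensor
product theorem, every non-zero subsheaf of
$\cH=\cW^\vee\otimes(\cV/\cW)$ has negative degree.

After a change of basis in $\Omega^n$, two of the $s$ flags are coordinate
flags. All the flags are then defined over an algebraically closed field
$k'\subset\Omega$ of transcendence degree $c\leq(s-2)\binom n2$ over $k$. Take
the closure of our curve in an \'etale chart of $\cM_{g,s}$ over $k'$, and let
$Z$ be its smooth locus, so that
$$\dim Z\geq3g-3+s-c.$$
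Let $\cX\to Z$ be the family of curves, and $D$ the sum of its marked
sections. We replace $X$ by the generic fiber of this family, on which $\cV$
and $\cW$ are defined. Let $\cE$ be the restriction to $X$ of the sheaf of
$k'$-derivations of $\cO_\cX$ preserving the ideal of $D$. There is an exact
sequence
\begin{equation}\label{ks}
0\to T_X(-D)\to\cE\to U\otimes\cO_X\to0,
\end{equation}
where $U$ is the generic tangent space of $Z$. The connecting map
$U\to H^1(T_X(-D))$ is the Kodaira-Spencer map, and is injective.

Let $K=k'(\cX)$, and let $W\subset K^n$ be the generic fiber of $\cW$.
Suppose that $W$ is not defined over $k'$. In characteristic $p$, let $e$ be
the largest integer such that all ratios of Pl\"ucker coordinates of $W$ lie
in $K_0=K^{p^e}$. In characteristic $0$, take $e=0$ and read $p^e$ as $1$.
Thus $W=W_0\otimes_{K_0}K$ for a subspace $W_0\subset K_0^n$. A
$k'$-derivation $\partial$ of $K$ gives a derivation $\partial_0$ of $K_0$ by
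the rule $\partial_0(f^{p^e})=(\partial f)^{p^e}$. Applying $\partial_0$ to
coordinates defines
$$\sigma(\partial)\in\operatorname{Hom}_{K_0}(W_0,K_0^n/W_0).$$
The map $\sigma$ is additive, and $\sigma(f\partial)=f^{p^e}\sigma(\partial)$.
It is non-zero by the choice of $e$.

We claim that $\sigma$ carries $\cE$ into $\cH$. At any point of $X$, write a
basis of $\cV$ as $z^{a_j}e_j$ with the $e_j$ defined over $k'$, taking all
$a_j=0$ at unmarked points. For a suitable set $I$ of indices, $W$ has a basis
$$e_i+\sum_{j\notin I}x_{ij}e_j\quad(i\in I),\qquad
x_{ij}\in K_0,\quad\ord x_{ij}\geq a_j-a_i.$$
A rational section of $\cH$ is regular exactly when its matrix entries
satisfy these same inequalities. The matrix of $\sigma(\partial)$ is
$(\partial_0x_{ij})$. A local section $\partial$ of $\cE$ preserves
regularity at unmarked points, and does not decrease orders at marked points,
so the same holds for $\partial_0$. The claim follows.

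Let $\cQ=\cE/\ker\sigma$, a non-zero vector bundle. A basis of its generic
fiber is sent by $\sigma$ to elements of
$\operatorname{Hom}_{K_0}(W_0,K_0^n/W_0)$ which are independent over $K_0$,
and these remain independent over $K$. So $\sigma$ induces an injection
$F^{e*}\cQ\to\cH$. Therefore
$$\deg\cQ<0,\qquad\rk\cQ\leq\rk\cH\leq\binom n2.$$
In particular $\cQ$ is not globally generated, so by \eqref{ks} the line
bundle $T_X(-D)$ injects into it. The cokernel $\cG$ is generated by $U$. The
map $U\to H^0(\cG)$ is injective, since its composite with the connecting map
to $H^1(T_X(-D))$ is the Kodaira-Spencer map. Now a globally generated
coherent sheaf contains a trivial bundle of the same rank, with quotient of
length equal to its degree, so $h^0(\cG)\leq\deg\cG+\rk\cG$. We conclude that
$$3g-3+s-c\leq\dim U\leq(2g-3+s)+\binom n2-1.$$
This gives $g<(s-1)\binom n2$, contrary to hypothesis.
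\end{proof}

\begin{cor}\label{bound}
In Situation \ref{generic}, a null tensor $\tau$ of rank at most $n$ on
$(X,\{P_1,\dots,P_s\})$ satisfies
$$\sum_{i=1}^s\big(\lambda_{P_i}(\tau)-1\big)\leq2g-2.$$
\end{cor}

\begin{proof}
Decreasing $n$, we may write $\tau=\sum_{j=1}^nv_j\otimes w_j$ with the $v_j$
linearly independent. Regard $v=(v_j)$ as a vector and $w=(w_j)$ as a
covector. At each $P_i$, choose a basis of $\Omega^n$ in which the coordinates
of $v$ have orders $a_1<\dots<a_n$, and let $\cV$ be the modification defined
by these data. By Lemma \ref{adapted}, $v$ and $w$ are non-zero maps of
sheaves
$$\cL^{-1}\xrightarrow{\ v\ }\cV\xrightarrow{\ w\ }
\omega_X\otimes\cL^{-1}\Big(-\sum_i(\lambda_{P_i}(\tau)-1)P_i\Big).$$
Since the $v_j$ are independent, the image of $v$ lies in no proper constant
subbundle. By Theorem \ref{constant}, $\cL^{-1}$ maps non-trivially to the
last Harder-Narasimhan quotient of $\cV$, so $-\deg\cL\leq\mu_{\min}(\cV)$.
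On the other hand, $\mu_{\min}(\cV)$ is at most the degree of the target of
$w$. Together these give the inequality.
\end{proof}

\section{Applications to linear series}\label{s-apps}

The two estimates now combine to give the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the dimension statement fails. By Proposition
\ref{obstruction}, the generic $m$-pointed curve of genus $g$ carries a null
tensor $\tau$ of rank at most $n$, with level at least $1$ at each $P_i$. Add
a further generic marked point $Q$. By Lemma \ref{adapted}, we have
$\lambda_Q(\tau)\geq3$.

Put $g_0=m\binom n2$ and $N=g-g_0$. Since $\binom n2(2n(n+1)+1)<n^4$, our
hypothesis gives
$$N\geq2g_0\cdot n(n+1).$$
Consider the boundary stratum of $\overline{\cM}_{g,m+1}$ whose curves consist
of a component $(Y,P_1,\dots,P_m,B_0)$ of genus $g_0$ and components
$(E_i,A_i,B_i)$ of genus $1$ for $i=1,\dots,N$, with $B_{i-1}$ glued to $A_i$
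and with $Q=B_N$. In an \'etale chart, dominate the local ring at the generic
point of this stratum by a discrete valuation ring with the same fraction
field. We obtain a family whose generic fiber is generic over $k$, and whose
special fiber has jointly generic components. After extending and completing
the valuation ring, $\tau$ is defined over its fraction field. The line bundle
extends to the family, because $\Pic^0$ is proper for curves of compact type.
We are thus in Situation \ref{family}.

By Lemma \ref{aspects}(i), $\tau_Y$ has level at least $1$ at each $P_i$.
Corollary \ref{bound}, with $s=m+1$, therefore gives
$\lambda_{B_0}(\tau_Y)\leq2g_0-1$. Applying Lemmas \ref{aspects} and
\ref{monotone} alternately, we find
\begin{multline*}
2g_0-1\geq\lambda_{B_0}(\tau_Y)\geq-\lambda_{A_1}(\tau_{E_1})
\geq\lambda_{B_1}(\tau_{E_1})\geq\cdots\\
\cdots\geq-\lambda_{A_N}(\tau_{E_N})\geq\lambda_{B_N}(\tau_{E_N})\geq3.
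\end{multline*}
Fewer than $2g_0$ of these inequalities are strict. Hence there are $n(n+1)$
consecutive elliptic components on which all these numbers have the same
value $M\geq3$. By Lemma \ref{aspects}(ii), the leading forms match at the
nodes between them, up to shifts of the index. We remove the shifts by
successively twisting the line bundle on $E_i$ by a multiple of $A_i-B_i$. The
result is a steady chain, contradicting Theorem \ref{chain}.

For non-emptiness in characteristic $p$, take an \'etale chart of $\cM_{g,m}$
over $\ZZ$ and localize it at a generic point of its fiber over $p$. Over this
discrete valuation ring the relative $G^r_d$ space is proper, so if its
generic fiber is non-empty, so is its special fiber. Conversely, if the
special fiber is non-empty, we have just shown that it has dimension $\rho$.
Every component of the total space has dimension at least $\rho+1$, so it
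meets the generic fiber.
\end{proof}

Recall that a linear series is {\bf non-classical} if it is ramified at every
point. This includes all series defining inseparable maps.

\begin{cor}
Let $c\geq1$ and $g\geq(m+c)(r+1)^4$. On a general $m$-pointed curve of genus
$g$, the non-classical series have codimension at least $c$ in
$G^r_d(X,\alpha)$.
\end{cor}

\begin{proof}
They are contained in the locus where the ramification $(0,\dots,0,1)$ is
imposed at $c$ further general points. By Theorem \ref{main}, this locus is
empty or has dimension $\rho-c$.
\end{proof}

We next return to the setting of \cite{os-crude}.

\begin{cor}
In any characteristic, let $X$ be a general pointed curve of compact type
with two components. Suppose that each component $Y$, carrying $m_Y$ of the
marked points, satisfies either $m_Y\leq1$ or $g_Y\geq(m_Y+1)(r+1)^4$. Then
the space of limit linear series on $X$ with prescribed ramification, in the
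sense of \cite{os-lls} and including crude series, is empty or pure of
dimension $\rho$.
\end{cor}

\begin{proof}
By \cite[Cor.~5.6]{os-crude}, which has no hypothesis on the characteristic,
it suffices that on each component the spaces of linear series have the
expected dimension for every choice of ramification at the node. This is
\cite[Thm.~1.1]{os-free} in the first case, and Theorem \ref{main} in the
second.
\end{proof}

We finish with the two examples announced in the introduction. The first
quantifies the familiar failure caused by Frobenius.

\begin{prop}
In characteristic $p$, if $2g<(m-2)(r+1)$, then there are $d$ and $\alpha$
with $\rho<0$ such that $G^r_d(X,\alpha)$ is non-empty for every $m$-pointed
curve of genus $g$.
\end{prop}

\begin{proof}
Choose an $(r+1)$-dimensional subspace of $H^0(\cO((g+r)P_1))$ containing the
constants, and take the $p$th powers of its elements. The resulting series
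has degree $p(g+r)$. Its vanishing sequence is at least
$p\cdot(0,1,\dots,r-1,g+r)$ at $P_1$, and at least $p\cdot(0,1,\dots,r)$ at
the other points. For these data,
$$\rho=(p-1)\Big(rg-(m-2)\binom{r+1}2\Big)<0.\qedhere$$
\end{proof}

The second shows that the theorem of \cite{os-covers} on separable pencils
does not extend to $r=2$. It adapts the device of adding $p$th powers, which
Osserman \cite{os-rational} used to construct families of pencils ramified at
special configurations of points.

\begin{prop}
Let $p\geq5$ and $g\geq0$, and put $m=(p-1)(g+1)$ and $e=m+g$. On a general
$m$-pointed curve of genus $g$ in characteristic $p$, consider series with
$r=2$ and $d=2e$, with vanishing at least $(0,e,2e)$ at $P_1$ and at least
$(0,2,4)$ at the other points. Then $\rho=g$, but there is a
$(g+1)$-dimensional family of such series with non-zero Wronskian.
\end{prop}

\begin{proof}
We have $\rho=3(2e-2)-2g-3(e-1)-3(m-1)=g$. By \cite[Thm.~1.1]{os-free},
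$h^0(\cO(gP_1))=1$. Since $e=p(g+1)-1$, the space $H^0(\cO(eP_1))$ contains no
non-constant $p$th power. The differentials of its elements therefore form a
space of dimension $m$, and those of $H^0(\cO((e-1)P_1))$ form a subspace of
dimension $m-1$. As $P_2,\dots,P_m$ are general, there is an
$f\in H^0(\cO(eP_1))$ with a pole of order exactly $e$ and with $df$ vanishing
at these points. For $h\in H^0(\cO((2g+1)P_1))$, put
$$V_h=\langle1,\ f,\ f^2+h^p\rangle\subset H^0(\cO(2eP_1)).$$
Since $p(2g+1)<2e$, the vanishing sequence at $P_1$ is $(0,e,2e)$. These
integers are distinct modulo $p$, so the Wronskian is non-zero. For $i\geq2$,
the space $V_h$ contains $f-f(P_i)$ and $(f-f(P_i))^2+(h-h(P_i))^p$, which
vanish at $P_i$ to orders at least $2$ and $4$. Finally, if $V_h=V_{h'}$, then
$(h-h')^p\in\langle1,f\rangle$, and differentiating shows that $h-h'$ is
constant. The $V_h$ thus form a family of dimension $g+1$.
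\end{proof}

\end{document}
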